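\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,fullpage,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Sy}{\mathscr{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tev}{\widetilde{\mathrm{ev}}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\nc}{\mathrm{nc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bord}{Bord}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Rep}{Rep}
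\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}

\title{TQFTs valued in the M\"uger center of a ribbon tensor category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Czenky and Negron attach to each finite modular tensor category a $3$-dimensional TQFT with values in cochain complexes. We extend their theorem to categories which are neither finite nor non-degenerate. A ribbon tensor category which is finite over its M\"uger center $\Sy$, and whose twist is trivial on $\Sy$, defines an $\Sy$-valued TQFT whose state spaces are inner-Homs. There is no restriction on $\Sy$ or on the characteristic. We prove that these hypotheses are necessary for a theory of this type, and that our class of admissible labels cannot be enlarged.

Each such theory is then derived, at the level of $\infty$-categories and with no requirement of markings. For big quantum groups one obtains TQFTs valued in representations of the Langlands dual group and in their derived $\infty$-category.
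\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\A$ be a finite modular tensor category. De Renzi, Gainutdinov, Geer, Patureau-Mirand and Runkel \cite{DGGPR} attach to $\A$ a vector space valued TQFT on a category of admissible ribbon bordisms. Czenky and Negron \cite{CN} pass to bounded cochains. Their main theorem gives a symmetric monoidal functor
\begin{equation}\label{eq:CN}
\Bord^{\adm}_{\Ch(\A)}\to\Ch(\Vect),\qquad \Sigma_{\vec x}\mapsto\Hom^\ast_\A(\one,E^{\ot g}\ot x_I).
\end{equation}
Here $g$ is the genus, $E$ is the canonical end, and $x_I$ is the product of the marking objects, dualized at negative markings. They first extend scalars to a \emph{semisimple} symmetric category, following \cite{RSW}, and then build the differential by hand. Negron \cite{N26} has since derived this theory. He obtains an $\infty$-categorical TQFT on surfaces with a marking on every component, and an unmarked TQFT after passing to homotopy categories.

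All of these constructions start from a finite, non-degenerate category. But $\Ch(\A)$ is itself a ribbon tensor category, it has neither property, and the target of \eqref{eq:CN} is its M\"uger center. We determine which ribbon tensor categories admit a theory of this kind.

\subsection{Results}

Let $\B$ be a ribbon tensor category over an algebraically closed field, and let $\Sy\subseteq\B$ be a tensor subcategory. We say that $\B$ is \emph{modular over $\Sy$} if
\begin{enumerate}
\item[(M1)] $\Sy$ is the M\"uger center of $\B$;
\item[(M2)] the twist is the identity on $\Sy$;
\item[(M3)] $\B$ is finite over $\Sy$: there is an object $x_0$, called a generator, such that every object of $\B$ is a quotient of $s\ot x_0$ for some $s$ in $\Sy$.
\end{enumerate}
Let $\uHom$ denote the $\Sy$-valued inner-Hom, and call $p$ \emph{relatively projective} if $\uHom(p,-)$ is exact. A bordism is \emph{admissible} if every component has nonempty outgoing boundary or contains an edge with a relatively projective label.

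\begin{theoremA}[\ref{thm:main}]
If $\B$ is modular over $\Sy$, there is a symmetric monoidal functor
\[
Z_\B:\Bord^{\adm}_\B\to\Sy\qquad\text{with}\qquad Z_\B(\Sigma_{\vec x})\cong\uHom(\one,E^{\ot g}\ot x_I)
\]
on connected surfaces of genus $g$, where $E$ is the end of $\B$ relative to $\Sy$.
\end{theoremA}

The statement \eqref{eq:CN} is the case $\B=\Ch(\A)$. The theorem also applies to the following inputs (Section \ref{sect:examples}).
\begin{itemize}
\item The Deligne product $\Sy\boxtimes\A$, for an arbitrary symmetric tensor category $\Sy$. So base change needs no semisimplicity.
\item Any finite ribbon tensor category whose twist is trivial on its M\"uger center. The center may be nonsemisimple and need not have a fiber functor.
\item The big quantum group $\Rep G_q$ at suitable even order $q$. The theory is then valued in $\Rep\check G$, for $\check G$ the Langlands dual group.
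\end{itemize}

The hypotheses are optimal in the following sense. Say that an $\Sy$-valued theory is of \emph{Reshetikhin--Turaev type} if it respects skein relations, takes the values $\uHom(\one,x)$ on spheres, and has torus states which are separated by ribbon graphs in a solid torus (Definition \ref{def:RT}).

\begin{theoremA}[\ref{thm:converse}, \ref{prop:maximal}]
Let $\Sy$ be a symmetric tensor subcategory of a ribbon tensor category $\B$. An $\Sy$-valued theory of Reshetikhin--Turaev type exists if and only if $\B$ is modular over $\Sy$. In that case $Z_\B$ extends over a ball which has no outgoing boundary and contains a trivial $p$-labeled arc only if $p$ is relatively projective.
\end{theoremA}

\subsection{Derivation}

If $\B$ is modular over $\Sy$, then $\Ch(\B)$ is modular over $\Ch(\Sy)$. So each of our theories has a cochain version, which we derive. Let $\mathcal{B}ord^{\nc}_{\Ch(\B)}$ be the $\infty$-category of labeled bordisms with outgoing boundary in every component, whose higher morphisms are diffeomorphisms and isotopies. Unmarked surfaces are allowed.

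\begin{theoremA}[\ref{thm:derived}]
If $\B$ is modular over $\Sy$, there is a symmetric monoidal functor of $\infty$-categories
\[
\mathcal Z_\B:\mathcal{B}ord^{\nc}_{\Ch(\B)}\to\mathcal D(\Ind\Sy)\qquad\text{with}\qquad \mathcal Z_\B(\Sigma_{\vec x})\simeq\mathrm R\uHom(\one,E^{\ot g}\ot x_I).
\]
It inverts quasi-isomorphisms of labels and recovers $Z_\B$ in cohomological degree $0$.
\end{theoremA}

For quantum groups this theory is valued in the derived $\infty$-category of $\check G$-representations. Physically one expects more, namely a coupling to all $\check G$-local systems \cite{CDGG,CN,N26}. We do not construct that coupling. Our theory corresponds to the trivial local system together with its automorphism group.

\subsection{Related work}

Our proofs do not use the TQFTs of \cite{DGGPR,CN,N26}, and we do not construct comparison isomorphisms with those functors. The use of coends and integrals in surgery is due to Lyubashenko \cite{L1,L2}; see also \cite{KL,Vir}. Bichrome graphs, and the idea of cutting open a projective edge, are taken from \cite{DGGPR}. The gluing of handlebodies follows Turaev \cite{Tur}.

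For finite $\B$, the relative coend and the non-degeneracy of its pairing are due to D\'ecoppet \cite{Dec}, extending Shimizu \cite{Shi}. We include a short proof in the generality we need. Invertibility relative to the M\"uger center, which concerns $4$-dimensional theories, is treated in \cite{Dec} and by Kinnear \cite{Kin}. The idea of deriving a TQFT by inserting a resolution of the unit comes from \cite{CN,N26}, and an unmarked $\infty$-categorical theory for finite modular categories is conjectured in \cite{N26}.

The main new step is to regard boundary spheres as sources and sinks of $\Sy$-labeled strands, whose position in the manifold is immaterial. This gives a direct surgery formula for a morphism in $\Sy$, and it replaces the universal construction.

\subsection{Structure}

Section \ref{sect:cats} fixes conventions. Sections \ref{sect:coend} and \ref{sect:bichrome} develop the relative coend and its graphical calculus. We construct $Z_\B$ on spheres in Section \ref{sect:spheres} and in general in Section \ref{sect:genus}. Section \ref{sect:converse} proves the converse, and Section \ref{sect:derived} constructs the derived theory.

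\section{Categories and bordisms}\label{sect:cats}

\subsection{Tensor categories}

The base field $k$ is algebraically closed, of any characteristic. Tensor categories are as in \cite{EGNO}. In particular objects have finite length, $\one$ is simple, and $\ot$ is exact. Tensor subcategories are full and closed under subquotients. We write $c$ for the braiding, $\theta$ for the twist, and
\[
\ev_y:y^\ast\ot y\to\one,\qquad\coev_y:\one\to y\ot y^\ast,\qquad\tev_y:y\ot y^\ast\to\one
\]
for the duality maps. Objects of the M\"uger center are called transparent.

Given a tensor subcategory $\Sy\subseteq\B$, let $j_x:\Gamma x\to x$ be the largest subobject of $x$ which lies in $\Sy$. The functor $\Gamma$ is right adjoint to the inclusion. Hence it is left exact, and by duality $\Gamma(s\ot x)=s\ot\Gamma x$ and $\Gamma(x\ot s)=\Gamma x\ot s$ for $s$ in $\Sy$. The inner-Hom is
\[
\uHom(x,y)=\Gamma(y\ot x^\ast).
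\]
Every map $s\ot x\to y$ factors through the evaluation $\uHom(x,y)\ot x\to y$. So $x_0$ is a generator exactly when all evaluations $\uHom(x_0,y)\ot x_0\to y$ are epic.

We use the following theorem on integrals \cite{L1,BKLT}.
\begin{enumerate}
\item[(H)] Let $Q$ be a Hopf algebra in a braided tensor category. Its antipode is invertible. There are an invertible object $\mathrm{Int}$ and nonzero maps $\Lambda:\mathrm{Int}\to Q$ and $\lambda:Q\to\mathrm{Int}$ which are universal among maps satisfying $m(1\ot\Lambda)=\epsilon\ot\Lambda$ and $(\lambda\ot1)\Delta=\lambda\ot\eta$, respectively. The pairing $\lambda m$ and the copairing $\Delta\Lambda$ are non-degenerate.
\end{enumerate}

\subsection{Ribbon bordisms}

The category $\Bord_\B$ is that of \cite{DGGPR,CN}. An object is a closed oriented surface with finitely many framed, $\B$-labeled points and a Lagrangian in its real first homology. A morphism is a diffeomorphism class of oriented $3$-dimensional bordisms with a $\B$-labeled ribbon graph and an integer weight. Under composition the weights add, up to a Maslov index of three Lagrangians. This index vanishes if two of the three agree. We have the subcategories
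\[
\Bord^{\nc}_\B\subseteq\Bord^{\adm}_\B\subseteq\Bord_\B,
\]
where in the first one every component of a bordism has nonempty outgoing boundary.

Diagrams are read upwards, and $F$ denotes the Reshetikhin--Turaev evaluation of ribbon graphs in a cube \cite{Tur}. A theory is \emph{skein invariant} if its values do not change when the part of a graph in an embedded cube is replaced by one with the same evaluation. We write $S^2_x$ for the sphere with one positive marking $x$.

We need two facts from topology. The first is Kirby's theorem with graphs \cite{Kir,RT}. The second is Wall's theorem \cite{Wall}, as used in \cite[Chapter IV]{Tur}.
\begin{enumerate}
\item[(K)] A compact connected oriented $3$-manifold with a ribbon graph, whose boundary is identified with that of the cube, is obtained from a graph in the cube by surgery on a framed link $L$. Two such presentations are related by isotopies, by adding or deleting isolated $\pm1$-framed unknots, and by sliding edges or components of $L$ over components of $L$.
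\item[(W)] Let $N:\emptyset\to\Sigma$ and $N':\Sigma\to\emptyset$ be bordisms. Suppose the Lagrangian of $\Sigma$ is the kernel of $H_1(\Sigma)\to H_1(H)$, for a union of handlebodies $H$ bounded by $\Sigma$. Attaching $H\times[0,1]$ along $\bar H\amalg H$ gives a $4$-dimensional bordism from $(N\cup\bar H)\amalg(H\cup N')$ to $N\cup N'$. Its signature is the Maslov correction to the weight of $N'\circ N$.
\end{enumerate}
Statement (W) fixes our sign convention for weights. The opposite convention gives an isomorphic category. We write $\sigma(L)$ for the signature of the linking matrix of $L$.

\section{The relative coend}\label{sect:coend}

In Sections \ref{sect:coend}--\ref{sect:genus} we assume that $\B$ is modular over $\Sy$, with generator $x_0$. By (M1) and (M2), crossings and twists of an $\Sy$-labeled edge can be changed at will. Thus:
\begin{enumerate}
\item[(T)] The evaluation of a ribbon graph does not depend on the route or framing of an $\Sy$-labeled edge.
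\end{enumerate}

\subsection{The Hopf algebra $C$}

Call a dinatural family $\phi_y:y^\ast\ot y\to w$ \emph{balanced} if $\phi_{s\ot y}=\phi_y(1\ot\ev_s\ot1)$ for all $s$ in $\Sy$. Let $\iota_y:y^\ast\ot y\to C$ be the universal balanced family in $\Ind\B$. It is a quotient of the usual coend.

For an epimorphism $q:s\ot x_0\to y$, dinaturality gives $\iota_y(1\ot q)=\iota_{s\ot x_0}(q^\ast\ot1)$, so that $\im\iota_y\subseteq\im\iota_{x_0}$. Hence $\iota_{x_0}$ is epic and $C$ lies in $\B$. The \emph{relative end} is $E=C^\ast$.

The usual coend is a Hopf algebra \cite{Maj,L1}, with unit $\eta=\iota_\one$ and
\begin{gather}
\Delta\iota_y=(\iota_y\ot\iota_y)(1\ot\coev_y\ot1),\qquad\epsilon\iota_y=\ev_y,\qquad\mathsf S\iota_y=\iota_{y^\ast}(\theta_y\ot1)c_{y^\ast,y},\label{eq:coalg}\\
m(\iota_z\ot\iota_y)=\iota_{z\ot y}(c_{z^\ast\ot z,y^\ast}\ot1)=\iota_{y\ot z}(1\ot c_{z,y^\ast\ot y}).\label{eq:prod}
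\end{gather}
It has an automorphism $\mathsf T$, as an object, and two pairings $\omega_\pm$, given by
\[
\mathsf T\iota_y=\iota_y(1\ot\theta_y),\qquad
\omega_\pm(\iota_z\ot\iota_y)=(\ev_z\ot\ev_y)\big(1\ot(c_{y^\ast,z}c_{z,y^\ast})^{\pm1}\ot1\big).
\]
Here $\omega_+$ is a Hopf pairing and $\omega_-=\omega_+(\mathsf S\ot1)$. All of these maps descend to $C$. Indeed, replace a label $y$ by $s\ot y$ on a right-hand side. By dinaturality and balancing of $\iota$, the $s$-labeled strands close up to a single arc, and (T) replaces this arc by $\ev_s$.

\subsection{Non-degeneracy and integrals}

\begin{proposition}[{cf.\ \cite{Shi,Dec}}]\label{prop:nondeg}
The pairings $\omega_\pm$ on $C$ are non-degenerate. In particular $C\cong E$.
\end{proposition}

\begin{proof}
The pairing $\omega_+$ defines a Hopf algebra map from the first factor $C$ to the dual of the second. Let $r:C\to Q$ be the projection onto its image, and let $\lambda:Q\to\mathrm{Int}$ be as in (H). Every $y$ has the natural coaction $\delta_y=(1\ot\iota_y)(\coev_y\ot1):y\to y\ot C$. Put
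\[
f=(1\ot\lambda r)\delta_y:y\to y\ot\mathrm{Int},\qquad t=y/\ker f.
\]
The defining property of $\lambda$ gives $(f\ot r)\delta_y=f\ot\eta$. By naturality of $\delta$ this says $(1\ot r)\delta_t=1_t\ot\eta$, or equivalently $r\iota_t=\eta\,\ev_t$. Hence $\omega_+(\iota_t\ot\iota_z)=\ev_t\ot\ev_z$ for all $z$, and $t$ is transparent.

By (M1) the object $t$ lies in $\Sy$, so balancing gives $\delta_t=1_t\ot\eta$. Therefore $(f\ot1)\delta_y=f\ot\eta$. As $y$ was arbitrary, $(\lambda r\ot1)\Delta=\lambda r\ot\eta$. Thus $\lambda r$ factors through the universal integral of $C$ by a nonzero map of invertible objects, which is an isomorphism. By (H) the pairing $\lambda rm$ is non-degenerate. The ideal $\ker r$ lies in its radical, so $\ker r=0$. Since $C$ and its dual have the same length, $\omega_+$ is non-degenerate. So is $\omega_-=\omega_+(\mathsf S\ot1)$.
\end{proof}

\begin{proposition}\label{prop:Lambda}
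There are a two-sided integral $\Lambda:\one\to C$ and a scalar $\zeta\in k^\times$ with $\mathsf S\Lambda=\Lambda$ and $\epsilon\mathsf T^{\pm1}\Lambda=\zeta^{\pm1}$.
\end{proposition}

\begin{proof}
From \eqref{eq:prod} and $\theta_{z\ot y}=c_{y,z}c_{z,y}(\theta_z\ot\theta_y)$ we get
\[
\epsilon\mathsf T^{-1}m=\omega_+(\mathsf T^{-1}\ot\mathsf T^{-1}),\qquad\epsilon\mathsf Tm=\omega_-c_{C,C}(\mathsf T\ot\mathsf T).
\]
Both pairings are non-degenerate. So for the integral $\Lambda:\mathrm{Int}\to C$ of (H), the maps
\[
\epsilon\mathsf T^{\pm1}m(1\ot\Lambda)=\epsilon\ot\epsilon\mathsf T^{\pm1}\Lambda
\]
are nonzero. Hence $\mathrm{Int}\cong\one$, and both scalars $\epsilon\mathsf T^{\pm1}\Lambda$ are nonzero. Rescale $\Lambda$ so that their product is $1$.

Define $\kappa_z:z^\ast\ot C\ot z\to C$ by $\kappa_z(1\ot\iota_y\ot1)=\iota_{y\ot z}$. The two expressions in \eqref{eq:prod} give $m(\iota_z\ot1)=\kappa_z(1\ot c_{z,C})$ and $m(1\ot\iota_z)=\kappa_z(c_{C,z^\ast}\ot1)$. Therefore
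\[
m(\iota_z\ot\Lambda)=\kappa_z(1\ot\Lambda\ot1)=m(\Lambda\ot\iota_z),
\]
and $\Lambda$ is two-sided. It follows that $\mathsf S\Lambda$ is an integral, so it is a multiple of $\Lambda$. The multiple is $1$ because $\epsilon\mathsf T\mathsf S=\epsilon\mathsf T$.
\end{proof}

We fix such a $\Lambda$, which is unique up to sign.

\section{Bichrome graphs}\label{sect:bichrome}

We set up a version of the bichrome calculus of \cite{DGGPR} for the relative coend. No projective objects are used.

\subsection{Evaluation}

\begin{definition}
A \emph{bichrome graph} is a $\B$-labeled ribbon graph in which some edges, the \emph{red arcs}, are unlabeled. The two ends of a red arc are adjacent outputs of one coupon, directed so that a label $y$ would contribute $y^\ast\ot y$. In the target of the morphism labeling this coupon, the two ends count as a single factor $C$.
\end{definition}

A \emph{resolution} of a bichrome graph in the cube is an ordinary ribbon graph obtained as follows. For each coupon $f:v\to w$ with red arcs, choose labels $y$ for these arcs, and let $\iota:\tilde w\to w$ be the corresponding product of maps $\iota_y$ and identities. Choose an epimorphism $e:u\to\one$ and a map $\tilde f:u\ot v\to\tilde w$ with $\iota\tilde f=e\ot f$. Relabel the coupon by $\tilde f$. Join its new input to the bottom left of the cube by a $u$-labeled edge, the \emph{tail}, along any route.

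Resolutions exist. Take every $y$ to be $x_0$, and pull back the epimorphism $\tilde w\ot v^\ast\to w\ot v^\ast$ along the map $\one\to w\ot v^\ast$ determined by $f$.

\begin{lemma}\label{lem:eval}
For each bichrome graph $T$ in the cube there is a unique morphism $F(T)$ such that every resolution of $T$ evaluates to $e\ot F(T)$, where $e$ is the product of its chosen epimorphisms.
\end{lemma}

\begin{proof}
Consider one resolved coupon, and hold everything fixed except its label $\tilde f$ and the labels of its arcs. We claim that the evaluation depends only on $\iota\tilde f$. Pull the coupon below the rest of the graph, so that a horizontal plane just above it meets its arcs only next to their ends. The part above this plane is dinatural in each arc label, because a coupon can be slid along an arc. It is balanced by (T). So it factors through $1\ot\iota\ot1$, which proves the claim.

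Now take two resolutions, with total epimorphisms $e:u\to\one$ and $e':u'\to\one$ and with values $\phi$ and $\phi'$. Attach both systems of tails at once. Label the coupons by the maps $\tilde f$, with the second system of tails capped by the factors of $e'$. Retracting the capped tails shows that the value is $\phi(1\ot e'\ot1)$. With the roles exchanged, the value is $\phi'(e\ot1\ot1)$. These two values agree, by the claim applied to one coupon at a time.

Restricting the equality to $\ker e$ in the first factor shows that $\phi$ vanishes there. So $\phi=e\ot\psi$ for a unique $\psi$. Likewise $\phi'=e'\ot\psi'$, and the equality gives $\psi=\psi'$.
\end{proof}

By passing to resolutions, we see that $F$ is isotopy invariant and respects stacking, juxtaposition, skein relations among labeled edges, and (T). It also allows coupons to be merged, side by side or along labeled edges, since the merged resolutions resolve the merged coupon.

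\subsection{Red circles}

A \emph{red circle} is a red arc on a coupon labeled $\Lambda$, viewed as a framed knot. A \emph{fork} is a coupon labeled $1_C$ whose output is a red arc. A \emph{cofork} is a coupon labeled $\Delta\Lambda$ whose first output is a red arc, bent in the plane to the left and downwards, and whose second output is a $C$-labeled edge. So a fork turns a $C$-labeled edge into a red cap, and a cofork turns a red cup into a $C$-labeled edge.

\begin{lemma}\label{lem:moves}
The evaluation $F$ has the following properties.
\begin{enumerate}
\item It does not depend on the direction of a red circle.
\item It is unchanged when another edge, red or not, slides over a red circle.
\item An isolated red unknot with framing $\pm1$ contributes the factor $\zeta^{\pm1}$.
\item A cofork which feeds into a fork can be replaced by two parallel strands, uniting the two arcs into a red circle.
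\item A fork whose arc forms a simple clasp with the arc of a cofork above it evaluates to an automorphism of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde\Lambda:u\to y^\ast\ot y$ resolve $\Lambda$.

(1) By \eqref{eq:coalg}, the map $(\theta_y\ot1)c_{y^\ast,y}\tilde\Lambda$ resolves $\mathsf S\Lambda=\Lambda$ with arc label $y^\ast$. The crossing forms a curl which cancels the twist, and what is left resolves the reversed circle.

(2) After resolving the other red arcs we may assume that the sliding edge has a label $z$. Pull a finger of it along the band of the slide, and absorb the tip into the coupon of the circle. Replacing $z$ by its dual if necessary, the new label is $\ev_z\ot\Lambda=m(\iota_z\ot\Lambda)$. By the first formula in \eqref{eq:prod}, this label is resolved, with arc label $z\ot y$, by applying $\tilde\Lambda$ and passing $z^\ast\ot z$ over $y^\ast$. Splitting the arc into parallel arcs labeled $z$ and $y$ gives a resolution of the graph after the slide.

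(3) The factor is $\epsilon\mathsf T^{\pm1}\Lambda$.

(4) Merge the coupons into one coupon $\Delta\Lambda$ with two red arcs. It is resolved by $(1\ot\coev_y\ot1)\tilde\Lambda$, and the resulting graph resolves the united circle.

(5) Straightening the bend in the cofork gives $(\omega_\pm\ot1)(1\ot\Delta\Lambda)$. This is invertible by (H) and Proposition \ref{prop:nondeg}.
\end{proof}

\subsection{The encircling operator}

Let $\Omega_x:x\to x$ be the value of an $x$-labeled strand with a $0$-framed red meridian. It is natural in $x$. We have $\Omega_{s\ot x}=1\ot\Omega_x$ and $\Omega_{x\ot s}=\Omega_x\ot1$ by (T), and $\Omega_{x^\ast}=\Omega_x^\ast$ by Lemma \ref{lem:moves}(1). Since $\omega_+(1\ot\Lambda)\neq0$, some $\Omega_x$ is nonzero.

Sliding a $z$-labeled strand over the meridian gives $c_{z,x}c_{x,z}(\Omega_x\ot1)=\Omega_x\ot1$. So the image of $\Omega_x$ is transparent, and by (M1) there is a unique factorization
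\begin{equation}\label{eq:pi}
\Omega_x=j_x\pi_x,\qquad\pi_x:x\to\Gamma x.
\end{equation}

\begin{lemma}\label{lem:proj}
The following are equivalent for an object $p$.
\begin{enumerate}
\item $p$ is relatively projective.
\item $\coev_p$ factors through $\im\Omega_{p\ot p^\ast}$.
\item $\tev_p=t_p\,\pi_{p\ot p^\ast}$ for some $t_p:\Gamma(p\ot p^\ast)\to\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=p\ot p^\ast$, and assume (1). Choose $x$ with $s=\im\Omega_x\neq0$, and let $w=s^\ast\ot x$. Then $\im\Omega_w=s^\ast\ot s$, so there is a monomorphism $i:\one\to w$ which lands in $\im\Omega_w$. The evaluation $h:w\ot\Gamma(w^\ast\ot q)\to q$ satisfies $h(\Omega_w\ot1)=\Omega_qh$. So $\im\Omega_q$ contains the image of $h(i\ot1)$, which is the image of $\Gamma(i^\ast\ot1):\Gamma(w^\ast\ot q)\to\Gamma q$. This map is epic by (1). Thus $\im\Omega_q=\Gamma q$, which gives (2).

Assume (2), and for any $y$ put $s=\Gamma(y\ot p^\ast)$. The inclusion of $s$ factors as $s\to s\ot p\ot p^\ast\to y\ot p^\ast$, and the first map lands in $\im\Omega_{s\ot q}$. By naturality,
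\begin{equation}\label{eq:onto}
\im\Omega_{y\ot p^\ast}=\Gamma(y\ot p^\ast).
\end{equation}
The functor $x\mapsto\im\Omega_x$ preserves epimorphisms, so (1) follows.

Finally, by duality (2) says that $\tev_p$ vanishes on $\ker\Omega_q=\ker\pi_q$. So (3) implies (2). Conversely (2) implies (3), because $\pi_q$ is then epic by \eqref{eq:onto}.
\end{proof}

\section{The theory on spheres}\label{sect:spheres}

We now allow bichrome graphs in admissible bordisms, with all red arcs in the interior. Let $\mathrm{Sph}$ be the full subcategory of the resulting category whose objects are disjoint unions of spheres $S^2_x$. Weights are additive in $\mathrm{Sph}$.

\begin{proposition}\label{prop:spheres}
There is a symmetric monoidal functor $Z_0:\mathrm{Sph}\to\Sy$ with $Z_0(S^2_x)=\Gamma x$. It is invariant under skein relations and under the move of Lemma \ref{lem:moves}(4).
\end{proposition}

\subsection{Constructing $Z_0$}

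Let $N:\coprod_aS^2_{x_a}\to\coprod_bS^2_{y_b}$ be connected, of weight $n$, with at least one outgoing sphere. Choose one outgoing sphere $r$, the \emph{root}. Fill each other boundary sphere with a ball, in which the edge continues to a coupon labeled $j_{x_a}$ or $\pi_{y_b}$. The other side of this coupon is a loose end, labeled by an object of $\Sy$.

Present the resulting manifold by surgery on a link $L$ in the cube, with the marking of the root on top. Make the components of $L$ red circles. Lead the incoming loose ends to the bottom and the outgoing ones to the top, along any routes. If $T$ is the bichrome graph so obtained, we have a map
\begin{equation}\label{eq:formula}
\zeta^{\,n-\sigma(L)}F(T):\ \bigotimes_a\Gamma x_a\ \longrightarrow\ \Big(\bigotimes_{b\neq r}\Gamma y_b\Big)\ot y_r.
\end{equation}
Its source lies in $\Sy$, so it factors through $\bigotimes_b\Gamma y_b$. This defines $Z_0(N)$, where tensor factors are reordered by the symmetry of $\Sy$.

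\begin{lemma}
The map $Z_0(N)$ is independent of all choices.
\end{lemma}

\begin{proof}
The routes do not matter by (T). The surgery presentation does not matter by (K) and Lemma \ref{lem:moves}(1)--(3).

To compare two roots $r$ and $r'$, drill out an arc between them and use the merged boundary sphere as the boundary of the cube. The same recipe now gives a map $f:s\to s'\ot y_r\ot y_{r'}$, with $s$ and $s'$ in $\Sy$. After inclusion into $s'\ot y_r\ot y_{r'}$, the values for the two roots are
\[
(1\ot1\ot\Omega_{y_{r'}})f\qquad\text{and}\qquad(1\ot\Omega_{y_r}\ot1)f.
\]
They agree, because the red meridian can be carried around the coupon $f$ from one leg to the other, crossing only $\Sy$-labeled edges.
\end{proof}

Suppose that $N$ has an edge with a relatively projective label $p$. To \emph{open} the edge, bend it into a small cap $\tev_p$, replace the cap by a new outgoing sphere labeled $p\ot p^\ast$, and apply $t_p$ to the new tensor factor of the value. If $N$ already has an outgoing sphere, we may take it as the root, and Lemma \ref{lem:proj}(3) shows that opening does not change the value.

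If $N$ is connected and admissible but has no outgoing sphere, we define $Z_0(N)$ by opening an edge. Two openings give the same value, since each agrees with the result of performing both. For disconnected $N$ we take the tensor product over the components, with one overall factor $\zeta^n$.

\subsection{Proof of Proposition \ref{prop:spheres}}

\begin{proof}
By construction $Z_0$ preserves identities, disjoint unions and symmetries. A local move takes place in a ball, which can be isotoped off the surgery tori. So the invariance properties follow from those of $F$.

It remains to treat a composite $N'\circ N$. After opening edges we may assume that all components of $N$ and $N'$ have an outgoing sphere. Start with $N\amalg N'$ and glue one pair of spheres at a time. At every stage each component has an outgoing sphere, since it is either an untouched component of $N$ or contains a component of $N'$. It suffices to show that gluing an outgoing $S^2_y$ to an incoming $S^2_y$ has the effect of contracting the two factors $\Gamma y$ in the rigid symmetric category $\Sy$.

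Suppose that the two spheres lie in different components. Take the outgoing one as the root of its component. A presentation of the glued manifold is obtained by inserting the cube of this component in place of the coupon $j_y$ of the other. Signatures add. The inserted cube evaluates to the value of its component followed by $j_y$, so we obtain the contraction.

Suppose that the two spheres lie in the same component. Choose another outgoing sphere as the root, and move the coupons $\pi_y$ and $j_y$ next to each other. The gluing adds a connected summand $S^1\times S^2$, through which the $y$-labeled edge runs once. It is presented by joining the two edges and adding a $0$-framed meridian to $L$. This does not change $\sigma(L)$. By \eqref{eq:pi}, the new graph has the same value as the old one with the loose ends of $\pi_y$ and $j_y$ joined. By (T), this value is the partial trace over $\Gamma y$.
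\end{proof}

\section{The theory in higher genus}\label{sect:genus}

We extend $Z_0$ by showing that, as far as $Z_0$ can see, each connected surface is isomorphic to a marked sphere.

\subsection{Main conclusion}

\begin{theorem}\label{thm:main}
Let $\B$ be modular over $\Sy$. There is a skein invariant symmetric monoidal functor $Z_\B:\Bord_\B^{\adm}\to\Sy$ such that, for a connected surface of genus $g$,
\[
Z_\B(\Sigma_{\vec x})\cong\uHom(\one,E^{\ot g}\ot x_I)
\]
naturally in the marking objects.
\end{theorem}

\subsection{Handlebodies}

Two objects of $\Bord_\B^{\adm}$ which differ only in their Lagrangians are isomorphic, via a cylinder. So, up to symmetric monoidal equivalence, we may assume that each component of each surface comes with a handlebody $H$, and that these handlebodies determine the Lagrangian. We identify $H$ with a regular neighborhood of a planar graph, consisting of one coupon with $g$ consecutive caps and one leg ending at each marked point.

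For connected $\Sigma$ put $X=C^{\ot g}\ot x_I$. We define bichrome bordisms of weight $0$,
\[
\alpha:S^2_X\to\Sigma\qquad\text{and}\qquad\beta:\Sigma\to S^2_X.
\]
The manifold underlying $\alpha$ is $H$ minus a small ball. The edge labeled $X$ splits into its tensor factors at an identity coupon. The factors of $x_I$ run along the legs, and each factor $C$ ends in a fork whose arc runs along the corresponding cap. The bordism $\beta$ is the mirror image of $\alpha$, with coforks in place of forks. For disconnected $\Sigma$ we take disjoint unions.

\begin{lemma}\label{lem:glue}
Let $N$ and $N'$ be admissible bichrome bordisms, from a union of spheres to $\Sigma$ and from $\Sigma$ to a union of spheres. Then $Z_0(N'\alpha)Z_0(\beta N)=Z_0(N'N)$.
\end{lemma}

\begin{proof}
The left side is $Z_0(N'\alpha\beta N)$. The weight of this bordism is the sum of the weights of $N$ and $N'$, since each Maslov index involved has two equal arguments. In $\alpha\beta$, cancel the identity coupons and apply Lemma \ref{lem:moves}(4). What remains are the strands joining the marked points and a red link $K$, whose components are the doubles of the cores of the handles of $H$.

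View $H$ as a union of balls and $1$-handles. Then $H\times[0,1]$, attached along $\bar H\amalg H$, consists of a $4$-dimensional $1$-handle for each ball and a $2$-handle for each $1$-handle of $H$. Attaching the former produces the manifold underlying $\alpha\beta$, and the latter are attached along $K$. So surgery on $K$ turns $\alpha\beta$ into $\Sigma\times[0,1]$ with vertical strands.

Open the same edges on both sides, and choose the same roots. If $L$ presents $N'\alpha\beta N$, component by component, then $L\cup K$ presents $N'N$, and the graphs in \eqref{eq:formula} coincide. By Novikov additivity, $\sigma(L\cup K)-\sigma(L)$ is the signature of the trace of the handle attachments. By (W) this is the Maslov correction in the weight of $N'N$. So the powers of $\zeta$ agree as well.
\end{proof}

\begin{lemma}\label{lem:id}
$Z_0(\beta\alpha)$ is the identity.
\end{lemma}

\begin{proof}
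It is idempotent by Lemma \ref{lem:glue}, so we need only show that it is invertible. We may take $\Sigma$ connected. The double of $H$ is presented by a $0$-framed unlink $U_1,\dots,U_g$, where $U_l$ clasps the arc of the $l$-th fork below it and the arc of the $l$-th cofork above it, and the remaining strands are vertical; compare \cite[Section IV.2]{Tur}. Hence $Z_0(\beta\alpha)=\Gamma(h^{\ot g}\ot1)$, where $h:C\to C$ is the value of one such chain. Cut $U_l$ into a cofork and a fork by Lemma \ref{lem:moves}(4). Then $h$ is a composite of two maps which are invertible by Lemma \ref{lem:moves}(5).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $Z_\B(\Sigma)$ be the tensor product of the objects $\Gamma X$ over the components of $\Sigma$. For $M:\Sigma\to\Sigma'$ put
\[
Z_\B(M)=Z_0(\beta_{\Sigma'}M\alpha_\Sigma).
\]
This respects composition by Lemma \ref{lem:glue} and identities by Lemma \ref{lem:id}. It inherits skein invariance and the symmetric monoidal structure from $Z_0$.

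Consider a cylinder with coupons $f_i$ on its strands. We can move these coupons onto the edge labeled $X$, so by Lemma \ref{lem:id} its value is $\Gamma(1\ot f_I)$. Thus $Z_\B(\Sigma_{\vec x})=\Gamma(C^{\ot g}\ot x_I)$ naturally in the labels. Finally $C\cong E$ by Proposition \ref{prop:nondeg}.
\end{proof}

\subsection{Examples}\label{sect:examples}

The following observation identifies $E$ in practice. Let $\B\to\B'$ be a ribbon tensor functor between categories which are modular over their centers. Suppose it sends the center into the center and a generator to a generator. Then the canonical map from the image of $C$ to $C'$ is epic and preserves the pairings. By Proposition \ref{prop:nondeg} it is an isomorphism.

\subsubsection*{Cochains}
If $\B$ is modular over $\Sy$, then $\Ch(\B)$ is modular over $\Ch(\Sy)$. Indeed the double braiding, the twist and $\Gamma$ are computed degreewise, and the evaluation $\uHom(x_0,y)\ot x_0\to y$ is epic in each degree. The relative end is $E$, placed in degree $0$. For a finite modular category $\A$, the inner-Homs of $\Ch(\A)$ are the Hom complexes, and the relatively projective objects are the complexes of projectives. So we recover the statement \eqref{eq:CN}.

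\subsubsection*{Base change}
Let $\A$ be finite modular, and let $\Sy$ be any symmetric tensor category with trivial twist. As an abelian category, $\Sy$ is the category of finite-dimensional comodules over a coalgebra, and $\Sy\boxtimes\A$ is the category of such comodules in $\A$. The forgetful functor $U$ to $\A$ is exact and faithful, and it preserves double braidings with objects of $\A$. If $y$ is transparent, then $Uy$ is a sum of copies of $\one$, so $y$ lies in $\Sy$. Also $\uHom(a,y)$ has underlying space $\Hom_\A(a,Uy)$ for $a$ in $\A$, so a projective generator of $\A$ is a generator over $\Sy$. Thus $\Sy\boxtimes\A$ is modular over $\Sy$, and its relative end is the end of $\A$.

\subsubsection*{Finite categories}
For finite $\B$, any projective generator verifies (M3). So the only condition is that the twist be trivial on the M\"uger center.

\subsubsection*{Quantum groups}
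Let $k$ have characteristic $0$ and let $G$ be simply connected and semisimple. Let $q$ be a root of unity whose order is divisible by twice the lacing number. By \cite{N23}, the category $\Rep G_q$ of finite-dimensional representations has M\"uger center $\Rep\check G$, and its de-equivariantization $\Rep u_q$ is finite modular. The twist on $\Rep\check G$ is given by a central element of the adjoint group $\check G$, so it is trivial.

As for any de-equivariantization, $\uHom(x,y)$ has underlying space $\Hom_{u_q}(x,y)$, and every $u_q$-module is a quotient of a restricted one. So any $x_0$ whose restriction surjects onto a projective generator is a generator. We conclude the following.

\begin{corollary}
There is a TQFT $\Bord^{\adm}_{\Rep G_q}\to\Rep\check G$ whose state spaces are the spaces $\Hom_{u_q}(\one,E^{\ot g}\ot x_I)$ with their $\check G$-actions. Here $E$ restricts to the canonical end of $\Rep u_q$.
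\end{corollary}

\section{Necessity of the hypotheses}\label{sect:converse}

We show that (M1)--(M3) can be read off from the TQFT, and then that the admissibility condition is sharp.

\subsection{Theories of Reshetikhin--Turaev type}

Let $\B$ be any ribbon tensor category, and let $\Sy$ be a tensor subcategory on which the braiding is symmetric. Write $\mathbb T_x$ for the torus with one marking $x$. By the \emph{pants} we mean the three-holed $3$-sphere $S^2_x\amalg S^2_y\to S^2_{x\ot y}$ with its standard Y-shaped graph. The \emph{copants} is the reversed bordism.

\begin{definition}\label{def:RT}
A skein invariant symmetric monoidal functor $Z:\Bord_\B^{\nc}\to\Sy$ is of \emph{Reshetikhin--Turaev type} if the following hold.
\begin{enumerate}
\item[(a)] There is a natural isomorphism $Z(S^2_x)\cong\Gamma x$ under which the pants becomes the inclusion $\Gamma x\ot\Gamma y\to\Gamma(x\ot y)$.
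\item[(b)] For each $x$, the maps $Z(\mathbb T_x)\to Z(S^2_{x'})$ given by all ribbon graphs in a fixed punctured solid torus, with $x'$ arbitrary, are jointly monic.
\end{enumerate}
\end{definition}

Since mapping cylinders are invertible, (b) holds for every solid torus, Lagrangian and weight once it holds for one. Some condition like (b) is needed for a converse. Indeed, the theory of a finite modular category restricts to any degenerate tensor subcategory, and the restriction satisfies (a) with $\Sy=\Vect$.

\begin{theorem}\label{thm:converse}
A theory $\Bord_\B^{\nc}\to\Sy$ of Reshetikhin--Turaev type exists if and only if $\B$ is modular over $\Sy$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:converse}}

\begin{proof}
Let $H$ be a solid torus which determines the Lagrangian of $\mathbb T$. Let $H'$ be the complementary solid torus, so that $H\cup H'=S^3$ and the core of $H$ is $0$-framed.

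The theory $Z_\B$ satisfies (a) by \eqref{eq:formula}. For (b), puncture $H'$ and run an $x_0$-labeled arc from the puncture once around its core. The value is $\Gamma(h\ot1_x)$, where $h:C\to(x_0^\ast\ot x_0)^\ast$ is adjoint to $\omega_\pm(1\ot\iota_{x_0})$. This is monic by Proposition \ref{prop:nondeg}.

Conversely, let $Z$ be of Reshetikhin--Turaev type. All bordisms below have weight $0$, and all Maslov indices which occur vanish.

\emph{Step 1: $\Sy$ is transparent and has trivial twist.} A full twist in the strand of the cylinder on $S^2_s$ is removed by a diffeomorphism which rotates the spheres about the strand. So $\theta_s=\Gamma(\theta_s)=1$. Next, in the pants with inputs $s$ and $x\ot x^\ast$, a double braiding of $s$ with $x$ is removed by dragging the sphere $S^2_s$ along its strand. So $c_{x,s}c_{s,x}\ot1$ is the identity on $s\ot\Gamma(x\ot x^\ast)$. Composing with $1\ot\coev_x$ gives $c_{x,s}c_{s,x}=1$.

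\emph{Step 2: an encircling operator.} Let $O_{v,x}:S^2_{v\ot x}\to S^2_v\amalg S^2_x\to S^2_{v\ot x}$ be the copants followed by the pants. The maps $Z(O_{v,x})$ are natural in $v$ and $x$. Dragging $S^2_s$ as above shows that $Z(O_{v,x\ot s})=Z(O_{v,x})\ot1_s$. We have
\[
\Hom(\one,\Gamma(v\ot x))=\Hom(x^\ast,v),\qquad\Hom(s,\Gamma(v\ot x))=\Hom(\one,\Gamma(v\ot x\ot s^\ast)).
\]
So by Yoneda's lemma there is a unique $\Omega_v:v\to v$ with $Z(O_{v,x})=\Gamma(\Omega_v\ot1_x)$ for all $x$. It is natural in $v$. The map $(\Omega_v\ot1)\coev_v$ factors through $\Gamma v\ot\Gamma(v^\ast)$, so $\im\Omega_v\subseteq\Gamma v$. We claim:
\begin{enumerate}
\item[($\ast$)] Let $M$ be a bordism from a sphere to a sphere whose underlying manifold is a twice punctured $S^1\times S^2$. Suppose its graph crosses a non-separating sphere in strands with product $v$. If $\Omega_v=0$, then $Z(M)=0$.
\end{enumerate}
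To see this, choose a second non-separating sphere so that the two together separate the punctures, and fuse the strands through each. In both of the resulting three-holed spheres, the graph can be pushed into a collar of the puncture, apart from a standard Y. So up to skein relations $M$ factors through some $O_{v,x}$.

\emph{Step 3: finiteness.} Let $a_{y,x}:S^2_{y^\ast\ot y\ot x}\to\mathbb T_x$ be the punctured $H$, with a $y$-labeled arc around its core and a straight $x$-labeled strand. Following it by the punctured $H'$ with a straight strand gives the map $\Gamma(\ev_y\ot1_x)$.

If instead we follow it by a graph $R$ in the punctured mirror image $\bar H$, we get a bordism as in ($\ast$). Here $v=y\ot z_R$, where $z_R$ is the product of the strands of $R$ through a meridian disk. Since $Z(a_{\one,\one})\neq0$, condition (b) and ($\ast$) provide an object $w$ with $\Omega_w\neq0$.

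For any $y\neq0$ the map $\ev_y$ is epic, so
\[
(\ev_y\ot1)\Omega_{y^\ast\ot y\ot w}=\Omega_w(\ev_y\ot1)\neq0.
\]
Hence $\Gamma(\ev_y\ot1_w)\neq0$, and therefore $Z(a_{y,w})\neq0$. The object $Z(\mathbb T_w)$ has finite length, so finitely many graphs $R_i$ in the punctured $\bar H$ are already jointly monic on it. Put $z=\bigoplus_iz_{R_i}$. By ($\ast$) and naturality,
\begin{equation}\label{eq:detect}
\Omega_{y\ot z}\neq0\qquad\text{for all }y\neq0.
\end{equation}

Given any $v$, let $q:v\to y$ be the cokernel of the evaluation $\uHom(z^\ast,v)\ot z^\ast\to v$. Then $q\ot1$ vanishes on $\Gamma(v\ot z)$, so
\[
\Omega_{y\ot z}(q\ot1)=(q\ot1)\Omega_{v\ot z}=0.
\]
By \eqref{eq:detect} we get $y=0$. Thus $z^\ast$ is a generator.

\emph{Step 4: every transparent object $t$ lies in $\Sy$.} Follow $a_{t,x}$ by any graph in the punctured $H'$. In the resulting cylinder the $t$-labeled arc is unknotted and $0$-framed, so it can be pulled through the other strands to a small cap. By (b),
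\[
Z(a_{t,x})=Z(a_{\one,x})\,\Gamma(\ev_t\ot1_x).
\]
Take $x=w\ot x'$. Compose with the graph in the punctured $\bar H$ in which $x'$ runs straight and $w$ runs around the handle, parallel to the arc. As $x'$ is arbitrary, we obtain $(\ev_t\ot1)(1\ot\Omega_{t\ot w})=\ev_t\ot\Omega_w$, that is, $\Omega_{t\ot w}=1_t\ot\Omega_w$. So for the nonzero object $s=\im\Omega_w$ of $\Sy$, the product $t\ot s$ lies in $\Sy$. Hence so does $t\subseteq t\ot s\ot s^\ast$.
\end{proof}

\subsection{Admissibility}

\begin{proposition}\label{prop:maximal}
Let $\B$ be modular over $\Sy$, and let $D_p:S^2_{p\ot p^\ast}\to\emptyset$ be the ball containing the cap $\tev_p$. If $Z_\B$ extends to a symmetric monoidal functor on a monoidal subcategory of $\Bord_\B$ which contains $D_p$, then $p$ is relatively projective.
\end{proposition}

\begin{proof}
Let $t$ be the value of $D_p$. By \eqref{eq:formula}, the copants with outputs $p\ot p^\ast$ and $x$ has value $\Gamma(\pi_{p\ot p^\ast}\ot1_x)$. Capping the first output with $D_p$ gives an admissible bordism with value $\Gamma(\tev_p\ot1_x)$. As $x$ is arbitrary, $t\pi_{p\ot p^\ast}=\tev_p$. Now apply Lemma \ref{lem:proj}.
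\end{proof}

\section{The derived theory}\label{sect:derived}

Let $\B$ be modular over $\Sy$, and write $Z$ for the theory $Z_{\Ch(\B)}$, with values in $\Ch(\Sy)$. We derive $Z$ by inserting a resolution of the unit along arcs, and we show that the choice of arcs is contractible.

\subsection{The bordism $\infty$-category}

We use the usual semi-simplicial model, as in \cite[Section 2.2]{Lur}. Let $\mathcal G_n$ be the topologically enriched groupoid of chains
\[
\mathbf M=(\Sigma_0\xrightarrow{M_1}\Sigma_1\to\cdots\xrightarrow{M_n}\Sigma_n)
\]
of $\Ch(\B)$-labeled bordisms, glued into one smooth manifold, where each component of each $M_i$ has outgoing boundary. Its morphisms are the diffeomorphisms which preserve all of the data. Face maps compose adjacent bordisms or delete an outer one.

The classifying spaces $B\mathcal G_n$ form a semi-simplicial Segal space. Cylinders are quasi-units, and disjoint union makes it a commutative monoid. By Harpaz \cite{Har}, semi-simplicial Segal spaces with quasi-units, and maps preserving quasi-units, present $\infty$-categories and functors, compatibly with finite products. We obtain a symmetric monoidal $\infty$-category $\mathcal{B}ord^{\nc}_{\Ch(\B)}$ with homotopy category $\Bord^{\nc}_{\Ch(\B)}$.

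Let $\mathcal D=\mathcal D(\Ind\Sy)$. Since $\ot$ is exact, the localization from complexes in $\Ind\Sy$ to $\mathcal D$ is symmetric monoidal. We extend $\Gamma$ to $\Ind\B$ by filtered colimits, and write $\mathrm R\uHom(\one,-)$ for its right derived functor.

\begin{theorem}\label{thm:derived}
There is a symmetric monoidal functor $\mathcal Z_\B:\mathcal{B}ord^{\nc}_{\Ch(\B)}\to\mathcal D$ with the following properties.
\begin{enumerate}
\item For a connected surface of genus $g$, possibly unmarked, $\mathcal Z_\B(\Sigma_{\vec x})\simeq\mathrm R\uHom(\one,E^{\ot g}\ot x_I)$.
\item Cylinders whose strands carry quasi-isomorphisms are sent to equivalences.
\item On bordisms with labels in $\B$ we have $H^0\mathcal Z_\B\cong Z_\B$.
\end{enumerate}
\end{theorem}

\subsection{Threads}

A \emph{thread} in $\mathbf M$ is a framed embedded arc, disjoint from the ribbon graph, which starts on some $\Sigma_i$, passes once through each of $M_{i+1},\dots,M_n$, and ends on $\Sigma_n$. It is transverse to the surfaces, and for $i=n$ it is a framed point. A \emph{thread system} is a finite set of disjoint threads which meets every component of every $\Sigma_i$.

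Let $X_l(\mathbf M)$ be the space of ordered $(l+1)$-tuples of pairwise disjoint thread systems. Deleting entries makes $X_\bullet(\mathbf M)$ a semi-simplicial space.

\begin{lemma}\label{lem:contractible}
The realization $|X_\bullet(\mathbf M)|$ is weakly contractible.
\end{lemma}

\begin{proof}
We use \cite[Theorem 6.2]{GRW}, over a point. It concerns semi-simplicial spaces in which $X_l$ is the open subset of $X_0^{l+1}$ of tuples whose pairs all lie in $X_1$. It states that $|X_\bullet|$ is weakly contractible if, for each finite and possibly empty family $v_i\in X_0$, there is $v\in X_0$ with all $(v_i,v)\in X_1$.

Disjointness is an open and pairwise condition. Every component of $M_i$ meets $\Sigma_i$, so a thread can be started on any component of any surface and continued to $\Sigma_n$. By general position in dimension $3$, it can avoid the ribbon graph and any finite number of other threads.
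\end{proof}

Fix an injective resolution $\nu:\one\to J$ in $\Ind\B$. It is the filtered union of its subcomplexes $J'$ which lie in $\Ch(\B)$ and contain the image of $\nu$. Given a thread system $\tau$, label its threads by $J'$. If a thread starts on $\Sigma_i$ with $i>0$, prolong it slightly into $M_i$ and begin it there with a coupon $\nu$. Applying $Z$ and taking the colimit over $J'$ gives a chain of complexes in $\Ind\Sy$,
\[
Z(\mathbf M;\tau)=\big(Z(\Sigma_0;\tau)\to\cdots\to Z(\Sigma_n;\tau)\big).
\]

For $\tau\subseteq\tau'$, cylinders with a coupon $\nu$ at each new point define a map
\begin{equation}\label{eq:add}
Z(\mathbf M;\tau)\to Z(\mathbf M;\tau').
\end{equation}
The required squares commute because $\nu$ can be slid along a thread. These maps are compatible with composition of inclusions.

\begin{lemma}\label{lem:qis}
If $\Sigma_i=\Sigma_{\vec x}$ is connected of genus $g$, then $Z(\Sigma_i;\tau)$ computes $\mathrm R\uHom(\one,E^{\ot g}\ot x_I)$, naturally in the labels. In general, every term of \eqref{eq:add} is a quasi-isomorphism.
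\end{lemma}

\begin{proof}
By monoidality it is enough to treat a connected surface. Put $y=E^{\ot g}\ot x_I$. By Theorem \ref{thm:main} we have $Z(\Sigma_i;\tau)\cong\Gamma(y\ot J^{\ot d})$, where $d\geq1$ is the number of thread points. Creating a point labeled $\one$ induces an isomorphism, by skein invariance. So, by naturality, adding a thread point is identified with
\[
\Gamma(1\ot\nu):\Gamma(y\ot J^{\ot d})\to\Gamma(y\ot J^{\ot(d+1)}).
\]

The product of an injective with an object of $\B$ is injective, by duality. The same holds for products with objects of $\Ind\B$, since filtered colimits of injectives are injective in a locally noetherian category. Hence $y\ot J^{\ot d}$ is a bounded below injective resolution of $y$, and $1\ot\nu$ is a homotopy equivalence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:derived}}

\begin{proof}
Let $\mathcal X_{n,l}$ be the topologically enriched groupoid of chains $\mathbf M$ equipped with a tuple $(\tau_0,\dots,\tau_l)\in X_l(\mathbf M)$. It is semi-simplicial in $l$ by deleting entries. It is semi-simplicial in $n$ by truncating threads: an outer face cuts them off, and when $\Sigma_i$ is forgotten, a thread which starts on $\Sigma_i$ is shortened to start on $\Sigma_{i+1}$. Disjoint union makes each $\mathcal X_{n,l}$ symmetric monoidal.

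By isotopy extension, the homotopy fiber of $B\mathcal X_{n,l}\to B\mathcal G_n$ over $\mathbf M$ is $X_l(\mathbf M)$. Also $X_l(\mathbf M\amalg\mathbf M')=X_l(\mathbf M)\times X_l(\mathbf M')$. So Lemma \ref{lem:contractible} gives equivalences
\[
\big|(B\mathcal X_{n,\bullet})^r\big|\xrightarrow{\ \sim\ }(B\mathcal G_n)^r\qquad(r\geq0).
\]
Regard commutative monoids as functors on finite pointed sets. Then these equivalences say that $B\mathcal G_\bullet$ is the colimit over $l$ of the $B\mathcal X_{\bullet,l}$, as a semi-simplicial commutative monoid.

Let $W_n$ be the ordinary category of length $n$ chains of complexes in $\Ind\Sy$, with termwise quasi-isomorphisms as morphisms. The assignment
\[
(\mathbf M,\tau_0,\dots,\tau_l)\mapsto Z(\mathbf M;\tau_0\cup\dots\cup\tau_l)
\]
is a symmetric monoidal functor $\mathcal X_{n,l}\to W_n$. Here a diffeomorphism acts through the mapping cylinders of its restrictions to the $\Sigma_i$, and this action depends only on its isotopy class. These functors commute strictly with the faces in $n$, because $Z$ is a functor and shortening a thread is an isotopy of its coupon $\nu$. With the monoidal natural transformations \eqref{eq:add}, they form a lax cocone in $l$. Since $W_n$ is an ordinary category, there are no further coherences to check.

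Localization maps $W_n$ to the $\infty$-groupoid $\operatorname{Fun}([n],\mathcal D)^\simeq$, where the lax cocone becomes a cocone. Passing to the colimit over $l$ gives a map of semi-simplicial commutative monoids
\[
B\mathcal G_\bullet\to\operatorname{Fun}([\bullet],\mathcal D)^\simeq.
\]
A cylinder with vertical threads is sent to an identity, so quasi-units are preserved. This map therefore defines the symmetric monoidal functor $\mathcal Z_\B$.

Properties (1) and (2) follow from Lemma \ref{lem:qis}. For (3), the map \eqref{eq:add} is also defined for $\tau=\emptyset$, and it still commutes with bordisms. When the labels lie in $\B$, its source is given by $Z_\B$. It is an isomorphism onto $H^0$ of the target because $\Gamma$ is left exact.
\end{proof}

\end{document}
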